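# Optimally augmenting a tree with a shortcut in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We want to add one edge to an $n$-vertex tree so as to minimize its diameter, with edge costs given by an oracle. For metric costs we give a deterministic $O(n)$-time algorithm. The best previous bound was $O(n\log n)$, even for paths. For arbitrary costs we obtain the optimal $O(n^2)$ time with $O(n)$ space. We also show that adding $k\ge2$ edges optimally requires $\Omega(n^2)$ oracle queries, even on metric paths.

## 1. Introduction

Let $T$ be a tree with $n\ge2$ vertices, positive edge lengths and distance function $d$. For distinct vertices $u,v$, an oracle returns in constant time the cost $c(u,v)=c(v,u)\ge0$ of the *shortcut* $uv$. We seek a shortcut that minimizes the diameter of the multigraph $T+uv$, where the new edge has length $c(u,v)$. Additions, subtractions and comparisons of lengths take constant time.

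An instance is *metric* if $c$ is a metric and every tree edge $uv$ has length $c(u,v)$. Metric instances satisfy Bilò's weaker *graph-triangle inequality*:

$$c(u,v)\le c(u,z)+d(z,v)\qquad\text{for all distinct }u,v,z.\tag{1}$$

### Previous results

**Metric costs.** Große, Gudmundsson, Knauer, Smid and Stehn [8] gave algorithms taking $O(n\log^3n)$ time for paths and $O(n^2\log n)$ time for trees. Wang [12] obtained $O(n\log n)$ for paths. Bilò [1] obtained $O(n\log n)$ for trees, and a $(1+\varepsilon)$-approximation in time $O(n+\varepsilon^{-1}\log\varepsilon^{-1})$. He asked whether the exact problem can be solved in $o(n\log n)$ time.

**Arbitrary costs.** Oh and Ahn [11] gave an $O(n^2\log^3n)$-time algorithm and observed that $\Omega(n^2)$ time is necessary. The best known bounds are $O(n^2)$ time with $O(n\log n)$ space (the journal version of [1]), and $O(n^2\log n)$ time with $O(n)$ space (Wang and Zhao [13]).

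**Several shortcuts.** Bilò, Gualà, Leucci and Pepè Sciarria [2] proved that adding $k\ge3$ shortcuts to a metric tree needs $\Omega(n^2)$ queries, even for an approximation ratio below $10/9$. Their trees have many leaves. They asked whether $o(n^2)$ queries suffice for exact solutions when $k=2$, or when the tree is a path.

### New results

**Theorem 1.** If $c$ satisfies (1), and in particular on metric instances, an optimal shortcut and the resulting diameter can be computed deterministically in $O(n)$ time.

**Theorem 2.** Given $T$ and a sequence of $m$ shortcuts with arbitrary nonnegative costs, the best of them can be found deterministically in one pass over the sequence, in $O(n+m)$ time and $O(n)$ space. In particular, the problem with arbitrary costs can be solved in $O(n^2)$ time and $O(n)$ space.

**Theorem 3.** Consider a possibly randomized algorithm that, on every metric path with $n$ vertices, finds an optimal set of $k$ shortcuts with probability at least $2/3$. Its worst-case expected number of queries is $\Omega(n)$ if $k=1$, and $\Omega(n^2)$ if $2\le k\le n/2$.

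Theorem 1 answers Bilò's question with an optimal bound and supersedes his approximation algorithm. Theorem 3 answers both questions of [2] negatively.

### Method and credit

We express the optimal diameter as the value of a zero-sum game in which every subgame has a saddle point. Each player's strategies form an implicit monotone array. We solve the game on the odd rows and columns of these arrays. Only linearly many strategies do better against the resulting saddle point, so one array can be replaced by a short list. Lists are then shrunk by prune-and-search.

The split of the diameter into four terms comes from [8]. The reduction to a diametral path and the use of the cycle length as a parameter follow [1, 8, 12], and the removal of dominated vertices is similar to [13]. The algorithm borrows ideas from selection in sorted matrices [7, 10], prune-and-search [9], Clarkson's method of solving a sample and collecting its violators [4], and saddlepoint search [5, 6]. The saddlepoint algorithms do not apply directly, because our payoff matrix can have $\Theta(n^2)$ rows and columns and its saddle points need not be strict. The only cited result used in the proofs is deterministic linear-time selection [3].

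## 2. A formula for the diameter

In this section the costs are arbitrary. Compute a diametral path $v_1,\dots,v_N$ of $T$ in $O(n)$ time, and let $X$ be its length.

The *projection* of a vertex $y$ is the path vertex nearest to $y$. Let $x(y)$ be the distance from $v_1$ to the projection, and $w(y)$ the distance from $y$ to the projection. Put

$$a(y)=x(y)-w(y),\qquad b(y)=x(y)+w(y).$$

Since $d(v_1,y)=b(y)$ and $d(v_N,y)=X-a(y)$, we have $0\le a(y)\le b(y)\le X$. Moreover,

$$d(y,z)\le w(y)+|x(y)-x(z)|+w(z)=\max\{b(z)-a(y),\ b(y)-a(z)\},\tag{2}$$

with equality if $x(y)\ne x(z)$.

Define three nondecreasing functions that depend only on $T$. The maxima range over all vertices, and $y=z$ is allowed.

$$
\begin{aligned}
S(\sigma)&=\max_z\ \min\{b(z),\ \sigma-a(z)\},\\
E(\tau)&=\max_y\ \min\{X-a(y),\ \tau-X+b(y)\},\\
G(L)&=\max_{y,z}\ \min\{b(z)-a(y),\ L-a(z)+b(y)\}.
\end{aligned}
$$

For an ordered pair $(u,v)$ with cost $c$, put $\alpha=x(u)$, $\beta=x(v)$ and $\gamma=c+w(u)+w(v)$. Associate with the pair the vector $p(u,v)=(U,\sigma,\tau,L)$, where

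$$U=X+\gamma+\alpha-\beta,\quad \sigma=\gamma+\alpha+\beta,\quad \tau=2X+\gamma-\alpha-\beta,\quad L=\gamma-\alpha+\beta.\tag{3}$$

Set $\Phi(u,v)=\max\{U,S(\sigma),E(\tau),G(L)\}$. Note that $\Phi(u,v)\ge U\ge X$ whenever $x(u)\ge x(v)$.

**Lemma 4.** If $x(u)\le x(v)$, then $\operatorname{diam}(T+uv)=\min\{X,\Phi(u,v)\}$.

*Proof.* Let $\Delta=\operatorname{diam}(T+uv)\le X$. Distances in $T+uv$ are given by

$$d'(y,z)=\min\{d(y,z),\ d(y,u)+c+d(v,z),\ d(y,v)+c+d(u,z)\}.\tag{4}$$

As $L\ge0$, we get $d'(v_1,v_N)=\min\{X,U,X+L\}=\min\{X,U\}$. This proves the lemma if $U\ge X$. Assume $U<X$; we show that $\Delta=\Phi(u,v)$.

*Upper bound on $\Delta$.* Let $x(y)\le x(z)$. By (2) and (4), $d'(y,z)\le\min\{b(z)-a(y),R\}$, where

$$R=w(y)+|x(y)-\alpha|+\gamma+|x(z)-\beta|+w(z).$$

Using $a(y)\ge0$ and $b(z)\le X$, we obtain the following bounds.

| Case | Value of $R$ | Bound on $d'(y,z)$ |
|---|---|---|
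| $x(y)\le\alpha,\ x(z)\ge\beta$ | $U-X+b(z)-a(y)$ | $U$ |
| $x(y)\le\alpha,\ x(z)<\beta$ | $\sigma-a(y)-a(z)$ | $S(\sigma)$ |
| $x(y)>\alpha,\ x(z)\ge\beta$ | $\tau-2X+b(y)+b(z)$ | $E(\tau)$ |
| $x(y)>\alpha,\ x(z)<\beta$ | $L-a(z)+b(y)$ | $G(L)$ |

*Lower bound on $\Delta$.* We already have $U=d'(v_1,v_N)\le\Delta$.

Next consider $S(\sigma)$. The inequality $U<X$ says that $b(u)+c<a(v)$, so $d(v_1,u)\le d(v_1,v)$. The third term of (4) is therefore redundant for $y=v_1$, and

$$d'(v_1,z)=\min\{b(z),\ b(u)+c+d(v,z)\}.$$

If $x(z)\ne\beta$, then $d(v,z)\ge b(v)-a(z)$ by (2), so $\min\{b(z),\sigma-a(z)\}\le d'(v_1,z)$. If $x(z)=\beta$, then $a(z)=2\beta-b(z)\ge2\beta-X$, so $\sigma-a(z)\le U$. Hence $S(\sigma)\le\Delta$.

Reversing the diametral path replaces $(a,b)$ by $(X-b,X-a)$. Doing this and exchanging $u$ with $v$ preserves $U$ and $L$, and exchanges $S(\sigma)$ with $E(\tau)$. Hence $E(\tau)\le\Delta$.

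Finally, let $\mu=\min\{b(z)-a(y),\,L-a(z)+b(y)\}$ be a term of $G(L)$. At least one of the following cases applies.

- **$x(y)\le\alpha$.** Then $b(y)\le2\alpha$, so $L+b(y)\le\sigma$ and $\mu\le S(\sigma)$.
- **$x(z)\ge\beta$.** By symmetry, $\mu\le E(\tau)$.
- **$\alpha<x(y)<x(z)<\beta$.** By (2), the three terms of (4) are $b(z)-a(y)$, $L-a(z)+b(y)$ and $L+b(z)-a(y)$. Thus $\mu=d'(y,z)$.
- **$x(y)\ge x(z)$.** Then $\mu\le w(y)+w(z)\le2w(y^*)$, where $y^*$ maximizes $w$. The pairwise tree distances of $v_1,v_N,y^*$ are at least $b(y^*)-a(y^*)=2w(y^*)$. Two of these three vertices are both at least as close to $u$ as to $v$, or both at least as close to $v$ as to $u$. By (4) and the triangle inequality for $d$, the shortcut does not decrease their distance. So $2w(y^*)\le\Delta$.

In every case $\mu\le\Delta$, so $G(L)\le\Delta$. ∎

### Preprocessing

The terms defining $S$, $E$ and $G$ cannot decrease when an interval $[a(y),b(y)]$ is enlarged. We may therefore restrict the maxima to the distinct inclusion-maximal intervals. Write these as $[a_i,b_i]$ for $1\le i\le\nu$, with

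$$a_1<\dots<a_\nu,\qquad b_1<\dots<b_\nu,\qquad \nu\le N.$$

They can be found in $O(n)$ time. Take the longest interval centred at each $x(v_j)$, and process these intervals in path order with a stack. Pop while the top interval is contained in the new one. Then push the new interval, unless the top contains it. Consecutive intervals on the stack are not nested and have increasing centres, so both their endpoints increase. Every discarded interval is contained in a surviving one.

Since $b_i$ increases and $\sigma-a_i$ decreases with $i$, binary search evaluates $S(\sigma)$ in $O(\log n)$ time. With the convention $\min\emptyset=\infty$, we also have

$$
\begin{aligned}
S(\sigma)\le\lambda&\iff\sigma\le\lambda+\min\{a_i:b_i>\lambda\},\\
S(\sigma)<\lambda&\iff\sigma<\lambda+\min\{a_i:b_i\ge\lambda\}.
\end{aligned}\tag{5}
$$

For a given $\lambda$, these thresholds can be found in $O(\log n)$ time. The symmetric statements hold for $E$.

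## 3. A game with saddle points

A *candidate* is a vector $p=(U_p,\sigma_p,\tau_p,L_p)\in\mathbb R^4$. A *witness* is a vector $q=(A_q,B_q)\in\mathbb R^2$. Define

$$M_p=\max\{U_p,S(\sigma_p),E(\tau_p)\},\qquad f(p,q)=\max\bigl\{M_p,\ \min\{A_q,\ L_p-B_q\}\bigr\}.$$

For finite nonempty families $P$ of candidates and $Q$ of witnesses, let

$$\operatorname{val}(P,Q)=\min_{p\in P}\max_{q\in Q}f(p,q).$$

Let $Q_T$ be the $\nu\times\nu$ array whose $(i,j)$ entry is the witness $(b_j-a_i,\ a_j-b_i)$. By the definition of $G$,

$$\Phi(u,v)=\max_{q\in Q_T}f(p(u,v),q).\tag{6}$$

Call $p\in P$ *optimal* if $f(p,q)\le\operatorname{val}(P,Q)$ for all $q\in Q$. Call $q\in Q$ *optimal* if $f(p,q)\ge\operatorname{val}(P,Q)$ for all $p\in P$. Replacing one family by a subfamily that contains an optimal element preserves the value.

For real $\lambda$, define:

- $p_\lambda$ to be an element of $\{p\in P:M_p\le\lambda\}$ with least $L_p$, undefined if this set is empty;
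- $q_\lambda$ to be an element of $\{q\in Q:A_q\ge\lambda\}$ with least $B_q$, or any element of $Q$ if this set is empty.

**Lemma 5.**

(a) $\operatorname{val}(P,Q)\le\lambda$ if and only if $p_\lambda$ exists and $f(p_\lambda,q)\le\lambda$ for all $q\in Q$.

(b) If $\lambda=\operatorname{val}(P,Q)$, then $p_\lambda$ and $q_\lambda$ are optimal.

*Proof.* (a) Suppose that some $p$ satisfies $f(p,q)\le\lambda$ for all $q$. Then $M_p\le\lambda$, so $p_\lambda$ exists and $L_{p_\lambda}\le L_p$. Thus $f(p_\lambda,q)\le\lambda$ for all $q$. The converse is immediate.

(b) Part (a) shows that $p_\lambda$ is optimal. For each $p$ there is a $q$ with $f(p,q)\ge\lambda$. If $M_p\ge\lambda$, then $f(p,q_\lambda)\ge\lambda$. Otherwise $A_q\ge\lambda$ and $L_p-B_q\ge\lambda$. Both inequalities then hold for $q_\lambda$ too, so again $f(p,q_\lambda)\ge\lambda$. ∎

### Lists and grids

We represent a family in one of two ways.

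- A *list* stores its elements explicitly. Its *size* is its length.
- A *grid* is an $r\times r$ array whose entries can be computed in constant time. Each coordinate must be either nondecreasing along all rows or nonincreasing along all rows, and likewise for columns. The directions are known and may differ between coordinates. The *size* of a grid is its side length $r$.

For example, $Q_T$ is a grid of size $\nu$.

*Thinning* a grid keeps the cells whose row and column indices are both odd. The result is a grid of size $\lceil r/2\rceil$. A repeatedly thinned grid is represented by a stride into the original array, so access still takes constant time.

An *orthant* is a set defined by strict or weak one-sided bounds on some of the coordinates. The following sets are orthants, and by (5) their bounds can be computed in $O(\log n)$ time.

- The sets $\{p:M_p\le\lambda\}$ and $\{p:M_p<\lambda\}$.
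- For fixed $q$, the set $\{p:f(p,q)<\lambda\}$. It is given by $M_p<\lambda$, together with $L_p<\lambda+B_q$ if $A_q\ge\lambda$.
- For fixed $p$ with $M_p\le\lambda$, the set $\{q:f(p,q)>\lambda\}$. It is given by $A_q>\lambda$ and $B_q<L_p-\lambda$.

**Lemma 6.** In a grid of size $r$, mark the cells whose entries lie in a given orthant.

(a) The marked cells form an interval in each row and in each column. All the row intervals can be found in $O(r)$ time.

(b) If no cell of the thinned grid is marked, then at most $2r+1$ cells are marked.

*Proof.* (a) The cells satisfying a single bound form a prefix of every row or a suffix of every row. The length of this prefix or suffix is monotone in the row index, so one staircase walk finds all the lengths in $O(r)$ time. Intersecting the results for the constantly many bounds gives an interval in each row. The same argument applies to columns.

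(b) An odd column contains at most one marked cell, because an interval of two or more cells meets an odd row. So at most $\lceil r/2\rceil$ marked cells lie in odd columns. A row with $e$ marked cells in odd columns has at most $2e+1$ marked cells. The total is at most $2\lceil r/2\rceil+r\le2r+1$. ∎

From now on, each of $P$ and $Q$ is a list or a grid, and $s$ is the sum of their sizes.

**Lemma 7.** Given $\lambda$, we can find $p_\lambda$ and $q_\lambda$, and decide whether $\operatorname{val}(P,Q)\le\lambda$, in $O(s+\log n)$ time.

*Proof.* Each of $p_\lambda$ and $q_\lambda$ minimizes one coordinate over the elements in an orthant. In a list, scan all elements. In a grid, compute the row intervals by Lemma 6(a) and inspect their endpoints, which suffices by monotonicity.

If $p_\lambda$ does not exist, the answer is no. Otherwise, by Lemma 5(a), it remains to test whether the orthant $\{q:f(p_\lambda,q)>\lambda\}$ meets $Q$. This is done in the same way. ∎

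**Lemma 8.** If one of $P,Q$ is a list of length $r$, then in $O(s+\log n)$ time we can replace it by a nonempty sublist of length at most $3r/4+1$ without changing the value.

*Proof.* Write $\lambda^*=\operatorname{val}(P,Q)$. We choose a pivot $\lambda$, test whether $\lambda^*\le\lambda$ by Lemma 7, and keep a sublist that contains an optimal element.

*Shrinking $P$.* Let $h=\lceil r/4\rceil$. Select the $h$-th largest values $\hat U,\hat\sigma,\hat\tau$ of the first three coordinates in $O(r)$ time [3], and put

$$\lambda=\max\{\hat U,S(\hat\sigma),E(\hat\tau)\}.$$

Because $S$ and $E$ are nondecreasing, at least $h$ candidates have $M_p\ge\lambda$, and at most $3(h-1)$ have $M_p>\lambda$. So each of $\{p:M_p<\lambda\}$ and $\{p:M_p>\lambda\}$ has at most $3r/4$ elements, and $p_\lambda$ exists. Using (5), both sets can be identified in $O(r+\log n)$ time.

- If $\lambda^*\le\lambda$, keep $p_\lambda$ and all $p$ with $M_p<\lambda$. When $\lambda^*=\lambda$, the candidate $p_\lambda$ is optimal. When $\lambda^*<\lambda$, every optimal candidate is kept.
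- If $\lambda^*>\lambda$, keep $p_\lambda$ and all $p$ with $M_p>\lambda$. Suppose an optimal $p$ is discarded. Then $L_{p_\lambda}\le L_p$ and $M_{p_\lambda}<\lambda^*$, so $p_\lambda$ is optimal.

*Shrinking $Q$.* Let $\lambda$ be a median of the values $A_q$. An optimal witness exists by Lemma 5(b).

- If $\lambda^*\le\lambda$, keep $q_\lambda$ and all $q$ with $A_q<\lambda$. Suppose an optimal $q$ is discarded. Then $B_{q_\lambda}\le B_q$ and $A_{q_\lambda}\ge\lambda^*$, so $q_\lambda$ is optimal.
- If $\lambda^*>\lambda$, keep $q_\lambda$ and all $q$ with $A_q>\lambda$. Suppose an optimal $q$ is discarded. Then $A_q<\lambda^*$, which forces $M_p\ge\lambda^*$ for all $p\in P$. So every witness is optimal.

In both cases at most $r/2+1$ witnesses remain. ∎

## 4. Solving the game in linear time

**Proposition 9.** If $P$ and $Q$ are lists or grids of size $O(n)$, then $\operatorname{val}(P,Q)$ and an optimal candidate can be computed deterministically in $O(n)$ time and space.

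*Proof.* We use the following procedure.

> **Value$(P,Q)$**
>
> 1. If $s\le16$, return the value, computed by brute force.
> 2. If $P$ is a list, shrink it by Lemma 8. Then do the same for $Q$ if it is a list.
> 3. Let $P^\circ$ be the thinning of $P$ if $P$ is a grid, and $P^\circ=P$ otherwise. Define $Q^\circ$ likewise. Compute $\lambda=\text{Value}(P^\circ,Q^\circ)$. By Lemmas 5(b) and 7, find optimal elements $p^\circ,q^\circ$ of the game $(P^\circ,Q^\circ)$.
> 4. Test whether $\operatorname{val}(P,Q)\le\lambda$.
>    - (a) If so, and $P$ is a list, return $\lambda$.
>    - (b) If so, and $P$ is a grid, form the list $P^*=\{p^\circ\}\cup\{p\in P:f(p,q^\circ)<\lambda\}$. Return $\min\{\lambda,\text{Value}(P^*,Q)\}$.
>    - (c) If not, form the list $Q^*=\{q\in Q:f(p^\circ,q)>\lambda\}$. Return $\text{Value}(P,Q^*)$.

*Correctness.* Step 2 preserves $\lambda^*=\operatorname{val}(P,Q)$.

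In case (a), $\lambda=\operatorname{val}(P,Q^\circ)\le\lambda^*\le\lambda$.

In case (b), we always have $\operatorname{val}(P^*,Q)\ge\lambda^*$, so the answer is correct if $\lambda^*=\lambda$. If $\lambda^*<\lambda$, an optimal candidate $p$ of $(P,Q)$ has $f(p,q^\circ)\le\lambda^*<\lambda$. It therefore belongs to $P^*$, and $\operatorname{val}(P^*,Q)=\lambda^*$.

In case (c), an optimal witness $q$ of $(P,Q)$ has $f(p^\circ,q)\ge\lambda^*>\lambda$. It belongs to $Q^*$, so $\operatorname{val}(P,Q^*)=\lambda^*$. In this case $Q$ must be a grid, since otherwise $\lambda=\operatorname{val}(P^\circ,Q)\ge\lambda^*$.

*The new lists are short.* By the choice of $p^\circ$ and $q^\circ$,

$$f(p^\circ,q)\le\lambda\le f(p,q^\circ)\qquad\text{for all }p\in P^\circ,\ q\in Q^\circ.$$

So the orthant used in case (b) misses $P^\circ$, and the orthant used in case (c) misses $Q^\circ$. By Lemma 6, step 4 replaces a grid of size $r$ by a list of length at most $2r+2$, and builds this list in $O(r+\log n)$ time.

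*Running time.* Let $t_g(s)$ be the worst-case time on inputs with $g\in\{0,1,2\}$ grids and total size at most $s$. Put $t_{-1}=0$. The base case takes $O(\log n)$ time.

For $s>16$, the call in step 3 has $g$ grids and size at most $3s/4+2\le7s/8$. The call in step 4, if there is one, has $g-1$ grids and size at most $2s+2\le3s$. Hence the procedure terminates, and

$$t_g(s)\le t_g(7s/8)+t_{g-1}(3s)+O(s+\log n).$$

Unrolling the first term gives $O(\log s)$ levels whose sizes sum to $O(s)$. Applying this for $g=0,1,2$ in turn yields

$$t_g(s)=O\bigl(s+\log n\cdot\log^{g+1}s\bigr).$$

For $s=O(n)$ this is $O(n+\log^4n)=O(n)$. The space is bounded by the time. Once the value is known, Lemmas 5(b) and 7 give an optimal candidate. ∎

## 5. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** A shortcut $uv$ with $x(u)=x(v)$ leaves the diameter equal to $X$, by Lemma 4. Suppose $x(u)<x(v)$, and let $v_i,v_j$ be the projections of $u,v$. At most two applications of (1) give

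$$c(v_i,v_j)\le w(u)+c(u,v)+w(v).$$

By (3), $p(v_i,v_j)\le p(u,v)$ in every coordinate, so $\Phi(v_i,v_j)\le\Phi(u,v)$. It therefore suffices to consider shortcuts between path vertices.

Write $x_i=x(v_i)$, and $c_{ij}=c(v_i,v_j)$ for $i\ne j$. Fill in the diagonal by

$$c_{ii}=\min\{c_{ij}+|x_i-x_j| : 1\le j\le N,\ |j-i|=1\}.$$

We claim that

$$|c_{i,j+1}-c_{ij}|\le x_{j+1}-x_j\qquad(1\le i\le N,\ 1\le j<N).\tag{7}$$

If neither entry is on the diagonal, this follows from (1). For the remaining cases, let $|j-i|=1$. By definition, $c_{ii}\le c_{ij}+|x_i-x_j|$. If $j$ attains the minimum defining $c_{ii}$, then $c_{ij}\le c_{ii}$. If the other neighbour $j'$ of $i$ attains it, then (1) gives

$$c_{ij}\le c_{ij'}+|x_{j'}-x_j|=c_{ii}+|x_i-x_j|.$$

This proves (7). The matrix $(c_{ij})$ is symmetric, so the same bound holds for the first index.

Let $P_T$ be the $N\times N$ array with entries

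$$\bigl(X+c_{ij}+x_i-x_j,\ \ c_{ij}+x_i+x_j,\ \ 2X+c_{ij}-x_i-x_j,\ \ c_{ij}-x_i+x_j\bigr).$$

By (7), each coordinate is monotone in $i$ and in $j$, in the directions given by the signs of $x_i$ and $x_j$. So $P_T$ is a grid. Its entries with $i<j$ are the vectors $p(v_i,v_j)$, and its other entries have first coordinate at least $X$.

By Lemma 4 and (6), the optimal diameter is $\min\{X,\operatorname{val}(P_T,Q_T)\}$. Proposition 9 computes the value and an optimal cell $(i,j)$ in $O(n)$ time. If the value is less than $X$, then $i<j$ and $v_iv_j$ is an optimal shortcut. Otherwise every shortcut is optimal. ∎

**Proof of Theorem 2.** Preprocess $T$ as in Section 2, and read the shortcuts in batches of $n$ (the last batch may be smaller). Orient each shortcut so that $x(u)\le x(v)$, and compute $p(u,v)$ in constant time.

For each batch, apply Proposition 9 to the list of these vectors and the grid $Q_T$. By Lemma 4 and (6), this finds a best shortcut of the batch and its diameter in $O(n)$ time. Keep the best shortcut seen so far and reuse the memory. There are $\lceil m/n\rceil$ batches, so the total time is $O(n+m)$ and the space is $O(n)$. ∎

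## 6. Proof of Theorem 3

As in [2], we hide one cheaper shortcut. For a fixed path, we construct a metric $c$, a threshold $\Lambda$, a set $W$ of non-adjacent vertex pairs, and for each $e\in W$ a metric $c_e$ that differs from $c$ only on $e$. They will have two properties:

- **(I)** Under $c$, every set of at most $k$ shortcuts gives diameter at least $\Lambda$.
- **(II)** Under each $c_e$, some set of $k$ shortcuts gives diameter less than $\Lambda$.

It follows that every optimal solution for $c_e$ contains $e$.

Run the algorithm on $c$, and let $J$ be the set of pairs that it queries or outputs. If $e\notin J$, then the run on $c_e$ with the same random bits is identical, and it fails. Thus $\Pr[e\in J]\ge2/3$ for every $e\in W$. The expected number of queries on $c$ is therefore at least $2|W|/3-k$.

### 6.1 One shortcut

Take the path $0,1,\dots,X$ with unit edges, where $X=n-1\ge4$. Choose $\theta\in\{1,2\}$ so that $\Lambda=(X+\theta)/2$ is an integer. Give every non-adjacent pair cost $\theta$. Let

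$$W=\{\{i,X-i\}:0\le i<X/4\},$$

and let $c_e$ lower the cost of $e$ to $\theta/2$. In each instance all costs are within a factor $2$ of each other, so they form a metric.

We apply Lemma 4 with $a(y)=b(y)=y$. Duplicating a path edge leaves the diameter at $X\ge\Lambda$. Under $c$, any other shortcut has $\sigma+\tau=4\Lambda$. By symmetry assume $\sigma\ge2\Lambda$. The term $z=\Lambda$ then gives $S(\sigma)\ge\Lambda$. This proves (I).

Under $c_e$, the shortcut $e=\{i,X-i\}$ has $U=2i+\theta/2<\Lambda$ and $\sigma,\tau,L<2\Lambda$. On a path, $S(\sigma)\le\sigma/2$, $E(\tau)\le\tau/2$ and $G(L)\le L/2$. This proves (II). Since $|W|=\Omega(n)$, the case $k=1$ follows.

### 6.2 Two or more shortcuts

The notation in this subsection is independent of the earlier sections. Let $n$ be large and $2\le k\le n/2$. Put $m=\lfloor(n-k-4)/3\rfloor$ and $m'=n-k-4-2m\ge m$. The path has the following $n$ vertices, in order:

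$$A_0,\dots,A_m,\ \ B,\ \ C,\ \ D_0,\dots,D_m,\ \ Z_1,\dots,Z_{k-1},\ \ H_0,\dots,H_{m'}.$$

They form three large *groups* $A,D,H$ and the singleton groups $B,C,Z_1,\dots,Z_{k-1}$. Define a symmetric distance $\rho$ between distinct groups by the table below. Here $Z$ stands for any $Z_l$, and the entry $(Z,Z)$ refers to two different such groups.

| $\rho$ | $B$ | $C$ | $D$ | $Z$ | $H$ |
|---|---|---|---|---|---|
| $A$ | 2 | 8 | 7 | 6 | 4 |
| $B$ | | 9 | 8 | 7 | 5 |
| $C$ | | | 2 | 7 | 5 |
| $D$ | | | | 6 | 4 |
| $Z$ | | | | 5 | 3 |

The triples of side lengths that occur are

$$
\begin{gathered}
(2,4,5),\ (2,6,7),\ (2,7,8),\ (2,8,9),\ (3,4,6),\ (3,5,7),\\
(4,4,7),\ (4,5,8),\ (5,5,9),\ (6,6,7),\ (6,7,8),\ (7,7,9),
\end{gathered}
$$

and $(5,r,r)$ for $r\in\{3,5,6,7\}$. So every triangle inequality holds with slack at least $1$.

Let $c(y,z)=1$ for distinct vertices in the same group. For vertices in different groups, let $c(y,z)$ be $n$ times the $\rho$-distance of their groups. Put

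$$\Lambda=10n+m,\qquad W=\{A_iH_j: m/2\le i\le m,\ 0\le j\le m'\}.$$

Then $|W|=\Omega(n^2)$. Let $c_e$ lower the cost of $e$ from $4n$ to $4n-1$.

All these cost functions are metrics. A triangle meeting three groups has slack at least $n-1$. Any other triangle has one side of length $1$, and its other two sides have length at least $1$ and differ by at most $1$.

**Proof of (II).** For $e=A_iH_j$, add the $k$ shortcuts

$$A_iH_j,\qquad H_jD_{m-i},\qquad Z_lH_0\quad(1\le l\le k-2).$$

Contract each group and measure edges by $\rho$. The distances from $H$ to $A,B,C,D,Z_l$ are at most $4,6,6,4,3$, respectively. Together with the path edges $AB$, $BC$ and $CD$, this shows that all pairs of groups other than $\{A,C\}$ and $\{B,D\}$ are within distance $9$. A simple path has fewer than $n$ edges inside groups, so the corresponding vertex distances are less than $10n$.

For the two remaining pairs of groups, let $0\le l\le m$. Since $i\ge m/2$, both $|l-i|$ and $|l-(m-i)|$ are at most $i$. The routes through $H_j$ give

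$$
\begin{aligned}
\operatorname{dist}(A_l,C)&\le|l-i|+(8n-1)+(m-i)+2n\le\Lambda-1,\\
\operatorname{dist}(B,D_l)&\le2n+(m-i)+(8n-1)+|l-(m-i)|\le\Lambda-1.
\end{aligned}
$$

**Proof of (I).** Suppose that, under $c$, at most $k$ shortcuts give diameter less than $\Lambda$. Contract the groups of the augmented path and measure edges by $\rho$. Since $\Lambda<11n$, any two groups are joined by a *short path*, meaning a simple path of length at most $10$.

The edge $BC$ has length $9$ and every edge has length at least $2$, so $BC$ lies on no short path with more than one edge. In the steps below, the sums in parentheses are triangle-inequality lower bounds on the excluded routes.

1. Let $l\le k-2$. On a short path from $Z_l$ to $B$, the second node is not another $Z$ $(5+7)$, nor $C$ $(7+9)$, nor $D$ $(6+8)$. So some shortcut $e_l$ joins $Z_l$ to $\{A,B,H\}$.

2. A short path from $H$ to $C$ avoids $A$ $(4+8)$ and $B$ $(5+9)$. The edge by which it first enters $\{C,D\}$ is not of type $ZD$ $(3+6+2)$. So this edge is a shortcut $e'$ of type $HC$, $HD$ or $ZC$.

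3. A short path from $A$ to $D$ avoids every $Z$ $(6+6)$. So it leaves $\{A,B\}$ by a shortcut $e''$ to $\{C,D,H\}$.

The $k$ shortcuts $e_1,\dots,e_{k-2},e',e''$ join different pairs of groups. Hence they are all the shortcuts, and none lies inside a group.

4. A short path from $A$ to $H$ avoids $C$ $(8+5)$ and $D$ $(7+4)$, and contains at most one $Z$ $(6+5+3)$. Each $Z_l$ has exactly one edge to $\{A,B,H\}$, namely $e_l$ or the path edge $Z_{k-1}H$. So the short path contains no $Z$, and it enters $H$ by $e''$. Thus $e''$ has type $AH$ or $BH$.

5. The short path from $A$ to $D$ in step 3 must therefore reach $H$ by $e''$ and leave $H$ by $e'$. Its part up to $H$ has length $4$ if $e''$ has type $AH$, and $7$ otherwise. Its remaining part has length $4$ if $e'$ has type $HD$, and $7$ otherwise. The total is at most $10$, so $e''=A_iH_j$ and $e'=H_{j'}D_h$ for some $i,j,j',h$.

Short paths from $A$ to $C$ and from $B$ to $D$ also avoid every $Z$ $(6+7)$. They must therefore be $A,H,D,C$ and $B,A,H,D$. Both have length exactly $10$, so they are also the only walks of length at most $10$ between their ends. Counting the steps inside $A$ and $D$ in the uncontracted graph gives

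$$\operatorname{dist}(A_0,C)\ge10n+i+h,\qquad \operatorname{dist}(B,D_m)\ge10n+(m-i)+(m-h).$$

The right-hand sides sum to $2\Lambda$, so one of these distances is at least $\Lambda$. This contradiction proves (I) and completes the proof of Theorem 3. ∎
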